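\documentclass{article}

\usepackage{amsthm}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{fullpage}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Deterministic $O(1)$-Approximate Clustering in $\tilde O(nk)$ Time:\\ Partitions in Every Metric Space, Centers in Every Normed Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The {\em $k$-median} and {\em $k$-means} problems ask to split $n$ points into $k$ clusters so as to minimize the sum of the distances, or of the squared distances, from the points to the centers of their clusters. Random sampling gives an $O(1)$-approximation to both in $\tilde O(nk)$ time. In a general metric space, no {\em deterministic} algorithm can find such centers in this time when $k = n^{o(1)}$. Even for Euclidean $k$-means, it was not known whether sampling could be avoided.

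We show that randomness is needed only to name the centers, and not to find the clusters. For an {\em arbitrary metric space} and every $k$, we give a deterministic $\tilde O(nk)$-time algorithm that outputs a partition into at most $k$ clusters whose $k$-median or $k$-means cost is within an absolute constant factor of optimal. The running time is optimal up to logarithmic factors. In any {\em normed vector space}, the centroids of these clusters are good centers. This gives a deterministic $O(1)$-approximation to $k$-median and $k$-means, centers included, in $\tilde O(nkd)$ time, where $O(d)$ is the time for one norm or vector operation. The main step is a version of 1-center clustering with outliers that returns sets instead of points. We solve it by a deterministic near-linear time low-rank approximation of subgraphs of an iterated zig-zag product.
\end{abstract}

\section{Introduction}

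Given points $a_1, \dots, a_n$ in a metric space and an integer $k$, the {\em $k$-median} problem asks for $k$ centers that minimize the sum of the distances from each point to its nearest center. The {\em $k$-means} problem is the same with squared distances. A solution can be presented in two ways: as a list of $k$ centers, or as a partition of the points into $k$ clusters, where each cluster is charged for its best center. The two forms have the same optimal value.

Fast algorithms for these problems rest on one observation. If a ball of radius $r$ holds an $\alpha$ fraction of the points, then a random sample of $O(1/\alpha)$ points probably meets it. Using this with $\alpha \approx 1/k$, Mettu and Plaxton \cite{MP04} obtained an $O(1)$-approximation in $\tilde O(nk)$ time. Locating such a ball without sampling is the {\em 1-center clustering with outliers} problem, whose deterministic complexity was studied by Narayanan \cite{Nar}. For constant $\alpha$, he showed that an $O(1)$-approximation takes almost linear time in a normed space, but $n^{1+\Omega(1)}$ queries in a general metric space. His normed space algorithms have a ratio and a running time that grow quickly with $1/\alpha$, so they do not give a substitute for sampling in $k$-clustering. In this paper we ask whether clustering itself can be derandomized at no loss in the order of the approximation and only a polylogarithmic loss in time.

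\subsection{Main results}

Table~\ref{table} lists our results next to the earlier ones. Let $z = 1$ for $k$-median and $z = 2$ for $k$-means, and let $\rho$ denote distance.

Our first result (Theorem~\ref{main}) holds in an arbitrary metric space, accessed through distance queries. We give a deterministic algorithm that runs in $O(nk \log^{O(1)} n)$ time and outputs a partition $S_1, \dots, S_k$ of the points, some parts possibly empty, such that
\[\sum_{i=1}^k \min_{c \in F} \sum_{a \in S_i} \rho(a, c)^z \le C \sum_{j=1}^n \rho(a_j, F)^z \qquad \text{for every set $F$ of at most $k$ centers.}\]
Here $C$ is an absolute constant. In particular, the partition is a $C$-approximation. The running time does not depend on the aspect ratio, and $\Omega(nk)$ queries are necessary for $3 \le k \le n/2$ (Theorem~\ref{lower}). In contrast, a deterministic $\tilde O(nk)$-time algorithm that must output centers has unbounded ratio whenever $k = n^{o(1)}$ \cite{CF}. So that lower bound disappears when one asks only which points belong together.

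Our second result (Theorem~\ref{normed}) is for normed vector spaces. If norms and vector operations take $O(d)$ time, we find $O(1)$-approximate centers deterministically in $O(nkd \log^{O(1)} n)$ time. The constant does not depend on $k$, $d$, or the norm. To our knowledge this is new even for Euclidean $k$-means.

We have not optimized $C$ or the exponent of the logarithm, and both are very large.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|l|l|l|l|l|}
\hline
Space & Output & Algorithm & Runtime & Approximation & Source\\
\hline\hline
Metric & Centers & Randomized & $\tilde O(nk)$ & $O(1)$ & \cite{MP04}\\ \hline
Metric & Centers & Deterministic & $\tilde O(n^2)$ & $O(1)$ & \cite{MP03}\\ \hline
Metric & Centers & Deterministic & $\tilde O(nk)$ & $O(\log^z (n/k))$ & \cite{CF}\\ \hline
Metric & Centers & Deterministic & $\tilde O(nk)$ & $\Omega\big((\frac{\log n}{\log k + \log\log n})^z\big)$ & \cite{CF}\\ \hline\hline
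Metric & Partition & Deterministic & $\tilde O(nk)$ & $O(1)$ & Theorem~\ref{main}\\ \hline
Normed & Centers & Deterministic & $\tilde O(nkd)$ & $O(1)$ & Theorem~\ref{normed}\\ \hline
Metric & Partition & Deterministic & $\Omega(nk)$ & Any & Theorem~\ref{lower}\\ \hline
\end{tabular}
\caption{Earlier results (top) and our results (bottom)}
\label{table}
\end{center}
\end{table}

\subsection{Motivation and Relation to Previous Work}

Assigning $n$ points to $k$ given centers in the obvious way takes $nk$ distance computations. Randomized algorithms such as $k$-means++ \cite{AV} and successive sampling \cite{MP04} find good centers in about the same time. Deterministic algorithms have been slower or less accurate. Mettu and Plaxton \cite{MP03} gave an $O(1)$-approximation in $\tilde O(n^2)$ time. Guha et al.\ \cite{GMMMO} used divide and conquer to lower the time to $\tilde O(nk \cdot n^{\delta})$, with a ratio that is unbounded as $\delta \to 0$. Costa and Farokhnejad \cite{CF} asked for the best deterministic ratio in $\tilde O(nk)$ time and proved the two bounds in Table~\ref{table}. Their lower bound, like those of Chang \cite{Chang} for 1-median and of \cite{Nar} for 1-center with outliers, uses an adversary that moves the few points the algorithm relies on far from everything else. This ruins a list of centers. It does little harm to a partition, since few points are moved.

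In high-dimensional Euclidean space, the role of randomness was studied by Cohen-Addad, Saulpic and Schwiegelshohn \cite{CSS}. They give deterministic sketches and $(1+\epsilon)$-approximations, in time superpolynomial in $k$. The almost linear time $O(1)$-approximation of Dupr\'e la Tour and Saulpic \cite{DS} is randomized.

Our proof uses several known ideas. Querying distances along an expander was proposed by Barhum, Goldreich and Shraibman \cite{BGS} for estimating average distances; see also \cite{MN, EMN}. Spectral methods and weak regularity for subgraphs of expanders are used in list decoding \cite{GI, JST, ST}, where the near-linear time regularity algorithms of \cite{JST, ST} are randomized. The deterministic algorithms for weak regularity in \cite{FLZ} and for singular vectors in \cite{BDMRSW} take at least quadratic time in the number of vertices, which we cannot afford. We avoid this by working on one specific expander, built from the zig-zag product and the affine plane graph of Reingold, Vadhan and Wigderson \cite{RVW}. Removing clusters at increasing radii follows the successive sampling of \cite{MP04}, and the merge tree in Section~\ref{upper} follows \cite{GMMMO, Nar, CF}. We use two clustering algorithms as black boxes, those of Gonzalez \cite{Gon} and of Mettu and Plaxton \cite{MP03}.

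\subsection{Notation}

The input is a multiset $P$ of $n \ge 2$ points in a metric space $(\CM, \rho)$. Sets of input points are always multisets. We write $B(c, r)$ for the closed ball of radius $r$ around $c \in \CM$. We fix $z \in \{1,2\}$, and $F$ always denotes a nonempty set of at most $k$ points of $\CM$. The algorithm does not know $F$, which appears only in the analysis. Define
\[\cost(S, F) = \sum_{u \in S} \rho(u, F)^z, \qquad \cost_1(S, F) = \min_{c \in F} \sum_{u \in S} \rho(u, c)^z.\]
Thus $\cost_1$ is the cost when all of $S$ must use the same center.

We write $x \lesssim y$ if $x \le Cy$ for an absolute constant $C$, and we use $(x+y)^z \le 2^{z-1}(x^z + y^z)$ without comment. Logarithms are in base $2$, and $\tilde O$ hides polylogarithmic factors. A distance query, a comparison, an arithmetic operation and a square root each take unit time.

The symbol $\BE$ denotes the uniform average over a finite set. The {\em averaged sum} of Euclidean spaces $(X_i)_{i \in I}$ is their direct sum with $\|x\|^2 = \BE_i \|x_i\|^2$. In particular, $L^2(V)$ is the averaged sum of copies of $\BR$ indexed by $V$. For a linear map, $\|\cdot\|$ is the operator norm and $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. If $(Qy)_i = \BE_j Q(i,j) y_j$ is a map between averaged sums, then $\|Q\|_{\HS}^2 = \BE_{i,j} \|Q(i,j)\|_{\HS}^2$. For $X \subseteq V$ we let $\mu(X) = |X|/|V|$, and $\one_X$ denotes both the indicator of $X$ and multiplication by it.

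\subsection{Proof Ideas}

Suppose a ball $B(c,r)$ holds an $\alpha$ fraction of the points. We cannot hope to find a point near $c$, so we look instead for a large set that lies mostly near $c$. We place an expander on the points and query the lengths of its edges. Let $M$ be the subgraph of edges of length at most $2r$. It contains every expander edge inside the ball. Suppose we can approximate $M$ in operator norm by a matrix of low rank. Its rows then give each point a short feature vector. Points of the ball have correlated features, while points several hops apart in $M$ have nearly orthogonal features on average. So the points correlated with a typical member of the ball form the set we want. The adversary can still move any one point that we select. This no longer matters, because we use only the feature vector of that point. A small list of feature vectors that matches the fourth moments of all of them must contain a good one.

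The difficulty is to compute the low-rank approximation. The power method needs a random starting vector, and trying all basis vectors takes quadratic time. Our expander is obtained from a single vertex by repeatedly replacing each vertex with an affine plane and each edge with a complete bipartite graph between two lines. We undo these steps one at a time. Two points of a plane lie on at most one line, and this forces the edges entering a plane to act essentially on a subspace of small dimension. We find that subspace by brute force and contract the plane to a vertex. The result is a smaller instance with matrices on its edges. After a rescaling, these matrices obey the same bound as before, so the dimension does not grow and the errors only add.

Next we must recognize a good set, although we cannot compute its cost. Call a set certified if each of its points has short edges to at least three quarters of the expected number of its neighbors in the set. By expansion, such a set is concentrated around a single one of any $k$ centers, up to an error that can be charged to the cost of those centers. Removing certified sets at increasing radii gives $(k \log n)^{O(1)}$ clusters of total cost within a constant factor of optimal, in time $n (k \log n)^{O(1)}$.

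It remains to fix the dependence on $k$ and the number of clusters. We show how to shrink the input by a factor of about $\sqrt{k}$ in $\tilde O(nk)$ time, losing a constant factor in cost. A constant number of such rounds pays for any fixed power of $k$. Finally, we view each cluster as a step function from $[0,1)$ to $\CM$. These functions form a metric space in which we can compute distances without knowing any centers, and we run the quadratic algorithm there to merge the clusters into $k$.

\section{Low-Rank Approximation on an Expander} \label{spectral}

Let $q$ be a prime and $\Sigma = \BF_q^2$. A {\em line} is a set $\{(x, ax+b) : x \in \BF_q\}$ with $a, b \in \BF_q$. There are $q^2$ lines, each point lies on $q$ of them, and two distinct points lie on at most one. For every function $f$ from $\Sigma$ to a Euclidean space,
\begin{equation} \label{lines}
\BE_{L} \big\| \BE_{p \in L} f(p) - \BE_{p \in \Sigma} f(p) \big\|^2 \le \frac{1}{q}\, \BE_{p \in \Sigma} \|f(p)\|^2,
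\end{equation}
because a random line $L$ meets the $q$ columns of $\Sigma$ in pairwise independent uniform points.

We define directed multigraphs $G_t$ on $V_t = \Sigma^t$ with all in-degrees and out-degrees equal to $q^2$. The graph $G_0$ is one vertex with $q^2$ loops. Given $G_t$, assign two lines $L_e, L'_e$ to each edge $e$, so that the edges with a common tail have distinct lines $L_e$ and the edges with a common head have distinct lines $L'_e$. For each edge $e$ from $u$ to $v$, each $o \in L_e$ and each $p \in L'_e$, the graph $G_{t+1}$ has an edge $(e,o,p)$ from $(u,o)$ to $(v,p)$. All its degrees are again $q^2$. This is the zig-zag product of \cite{RVW}, iterated without squaring, and $G_\ell$ can be built in $|V_\ell|\, q^{O(1)}$ time.

For $X, Y \subseteq V_\ell$, let $e(X,Y)$ be the fraction of the edges of $G_\ell$ that go from $X$ to $Y$. The following lemma is standard, and we prove it in Appendix~\ref{A}.

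\begin{lemma} \label{mixing}
With $\lambda = 2\ell/\sqrt{q}$, we have $|e(X,Y) - \mu(X)\mu(Y)| \le \lambda \sqrt{\mu(X)\mu(Y)}$ for all $X, Y \subseteq V_\ell$.
\end{lemma}

A {\em system} on $G_t$ consists of Euclidean spaces $X_v$ and $Y_v$ for each $v \in V_t$, and a linear map $W_e : Y_v \to X_u$ with $\|W_e\|_{\HS} \le 1$ for each edge $e$ from $u$ to $v$. Its {\em dimension} is the largest dimension of these spaces. Let $X$ and $Y$ be the averaged sums of the $X_v$ and of the $Y_v$. The {\em operator} $W : Y \to X$ of the system is defined by
\[\langle x, Wy \rangle = \BE_{e : u \to v} \langle x_u, W_e y_v \rangle.\]

\begin{lemma} \label{contract}
Let $0 < \epsilon \le 1$ and $q \ge 16 \epsilon^{-10}$. Suppose we are given a system on $G_{t+1}$ of dimension at most $4\epsilon^{-4}$, with operator $W : Y \to X$. In $|V_{t+1}|\, q^{O(1)}$ time we can compute a system on $G_t$ of dimension at most $4\epsilon^{-4}$, with operator $W' : Y' \to X'$, such that $X' \subseteq X$ and $Y' \subseteq Y$ are subspaces with the inherited inner products and
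\[\|W - W' \Pi_{Y'}\| \le 5\epsilon,\]
where $\Pi_{Y'}$ is the orthogonal projection onto $Y'$.
\end{lemma}

\begin{proof}
For $v \in V_t$, let $Y_v^+$ be the averaged sum of $Y_{(v,p)}$ over $p \in \Sigma$, so that $Y$ is the averaged sum of the $Y_v^+$. For an edge $e$ of $G_t$ with head $v$, let $Y_e$ be the averaged sum of $Y_{(v,p)}$ over $p \in L'_e$, and let $R_e : Y_v^+ \to Y_e$ be the restriction map. Averaging over the edges into $v$ gives $\BE_e \|R_e y\|^2 = \|y\|^2$. Define $X_u^+$, $X_e$ and the restriction $T_e : X_u^+ \to X_e$ in the same way, using the tail $u$ and the line $L_e$. Let $B_e : Y_e \to X_e$ be given by $(B_e y)_o = \BE_{p \in L'_e} W_{(e,o,p)} y_p$. Then $\|B_e\| \le \|B_e\|_{\HS} \le 1$, and
\begin{equation} \label{form}
\langle x, Wy \rangle = \BE_{e : u \to v} \langle T_e x_u, B_e R_e y_v \rangle.
\end{equation}

{\em Choosing the subspaces.} Fix $v$, and let $e$ range over the edges into $v$. For $y \in Y_v^+$,
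\[\BE_e \|B_e R_e y\|^2 = \frac{1}{q^4} \sum_e \sum_{p, p' \in L'_e} \big\langle y_p, \BE_{o \in L_e} W_{(e,o,p)}^* W_{(e,o,p')} y_{p'} \big\rangle.\]
The terms with $p = p'$ contribute at most $\|y\|^2/q$. Each pair $p \ne p'$ occurs for at most one $e$. The remaining terms therefore equal $\langle y, Qy \rangle$, where $Q$ is a self-adjoint map of the form $(Qy)_p = \BE_{p'} Q(p,p') y_{p'}$ with $\|Q(p,p')\|_{\HS} \le 1$ for all $p,p'$. Hence $\|Q\|_{\HS} \le 1$, and each {\em row} of $Q$, meaning the map $y \mapsto (Qy)_p$, also has Hilbert--Schmidt norm at most $1$.

By Jacobi's method (Lemma~\ref{jacobi} in Appendix~\ref{A}), we compute a self-adjoint $\tilde Q$ with $\|\tilde Q - Q\|_{\HS} \le 1/q$, together with an orthonormal eigenbasis of $\tilde Q$. The squared Hilbert--Schmidt norm of a map is the average of those of its $q^2$ rows. So $\tilde Q$ and each of its rows have Hilbert--Schmidt norm at most $2$. Let $Y'_v$ be the span of the eigenvectors of $\tilde Q$ with eigenvalue greater than $\epsilon^2$. Then $\dim Y'_v \le 4\epsilon^{-4}$, and for $y \in Y_v^+$ orthogonal to $Y'_v$,
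\begin{equation} \label{residual}
\BE_e \|B_e R_e y\|^2 \le (\epsilon^2 + 2/q) \|y\|^2 \le (1.1\epsilon)^2 \|y\|^2.
\end{equation}
Define $X'_u \subseteq X_u^+$ symmetrically, using the maps $B_e^* T_e$ for the edges out of $u$. Let $X'$ and $Y'$ be the averaged sums of these subspaces. By (\ref{form}), (\ref{residual}), the symmetric bound and Cauchy--Schwarz,
\begin{equation} \label{project}
\|W - \Pi_{X'} W \Pi_{Y'}\| \le 2.2\epsilon.
\end{equation}

{\em Rescaling.} The restriction of $R_e$ to $Y'_v$ may have norm above $1$, so (\ref{form}) does not yet define a system. Let $J_p : Y'_v \to Y_{(v,p)}$ be the map $y \mapsto y_p$. It is the $p$th row of $\tilde Q$ composed with the inverse of $\tilde Q|_{Y'_v}$, so $\|J_p\|_{\HS} \le 2\epsilon^{-2}$. We have $\BE_{p \in \Sigma} J_p^* J_p = I$ on $Y'_v$. Put
\[H_e = (R_e|_{Y'_v})^* (R_e|_{Y'_v}) = \BE_{p \in L'_e} J_p^* J_p.\]
Applying (\ref{lines}) to $p \mapsto J_p^* J_p$ gives $\BE_e \|H_e - I\|_{\HS}^2 \le 16\epsilon^{-8}/q \le \epsilon^2$. Let $\beta_e = \max(1, \|R_e|_{Y'_v}\|)$ and $\hat R_e = \beta_e^{-1} R_e|_{Y'_v}$. Then $\|\hat R_e\| \le 1$ and
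\[\|\hat R_e - R_e|_{Y'_v}\| = \beta_e - 1 \le \beta_e^2 - 1 \le \|H_e - I\|_{\HS}.\]
So $\BE_e \|(\hat R_e - R_e) y\|^2 \le \epsilon^2 \|y\|^2$ for $y \in Y'_v$. Define $\hat T_e$ symmetrically, and set $W'_e = \hat T_e^* B_e \hat R_e$. Then $\|W'_e\|_{\HS} \le 1$, so these maps form a system on $G_t$. For $x \in X'$ and $y \in Y'$, (\ref{form}) gives
\[|\langle x, (W - W')y \rangle| \le \BE_{e : u \to v} \Big( \|(T_e - \hat T_e) x_u\| \, \|R_e y_v\| + \|\hat T_e x_u\| \, \|(R_e - \hat R_e) y_v\| \Big) \le 2\epsilon \|x\| \|y\|.\]
Together with (\ref{project}), this proves the error bound. Each vertex and each edge of $G_t$ takes $q^{O(1)}$ time.
\end{proof}

\begin{theorem} \label{lowrank}
Let $0 < \epsilon \le 1$, $q \ge 16\epsilon^{-10}$ and $V = V_\ell$. Given a weight $M_e \in [-1,1]$ for each edge of $G_\ell$, define the operator $M$ on $L^2(V)$ by $\langle x, My \rangle = \BE_{e : u \to v} M_e\, x(u) y(v)$. In $|V|\, q^{O(1)}$ time we can deterministically compute vectors $\psi(u)$, $u \in V$, of dimension at most $4\epsilon^{-4}$, such that some operator $M'$ satisfies
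\[\|M - M'\| \le 5\ell\epsilon, \qquad \|M'\|_{\HS}^2 = \BE_u \|\psi(u)\|^2 \le 1, \qquad (M'M'^* f)(u) = \BE_v \langle \psi(u), \psi(v) \rangle f(v).\]
\end{theorem}

\begin{proof}
The weights form a system of dimension $1$ on $G_\ell$. Apply Lemma~\ref{contract} $\ell$ times. We obtain a system on $G_0$ with operator $W^0 : Y^0 \to X^0$, where $X^0, Y^0 \subseteq L^2(V)$ have dimension at most $4\epsilon^{-4}$. Since the subspaces are nested, the errors add, and $M' = W^0 \Pi_{Y^0}$ satisfies $\|M - M'\| \le 5\ell\epsilon$. The operator $W^0$ is the average of its edge maps, so $\|M'\|_{\HS} \le 1$. Take an orthonormal basis $(y_i)$ of $Y^0$ and let the $i$th coordinate of $\psi(u)$ be $(W^0 y_i)(u)$. Then $(M'f)(u) = \sum_i \psi(u)_i \langle y_i, f \rangle$, which gives the two identities. We compute the functions $W^0 y_i$ by substituting the stored bases back through the levels. The sizes $|V_t|$ are geometric, so the total time is $|V|\, q^{O(1)}$.
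\end{proof}

\section{Metric Space Algorithms: One Cluster with Outliers} \label{one}

For $0 < \alpha \le 1$, set
\begin{equation} \label{params}
\kappa = \frac{\alpha^6}{1024}, \qquad \eta = \frac{\kappa^2}{100}, \qquad \epsilon = \frac{\eta}{5\log n},
\end{equation}
and let $q$ be the smallest prime that is at least $16\epsilon^{-10}$. A {\em block} is a set $V$ of $q^{2\ell} \le n$ input points, where $\ell \ge 1$. We identify it with the vertex set of $G_\ell$. The {\em length} of an edge is the distance between its endpoints. Since $\ell \le \log n$, the errors $\lambda$ in Lemma~\ref{mixing} and $5\ell\epsilon$ in Theorem~\ref{lowrank} are both at most $\eta$.

The next theorem is our version of 1-center clustering with outliers. Note that it holds in any metric space, and that its radius does not depend on $\alpha$.

\begin{theorem} \label{heavy}
Given a block $V$ and $r > 0$, in $|V|\, q^{O(1)}$ time we can deterministically compute $\lceil \eta^{-4} \rceil$ subsets of $V$ with the following property. For every $c \in \CM$ with $\mu(V \cap B(c,r)) \ge \alpha$, one of the subsets $S$ satisfies
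\[\mu(S) \ge \kappa/4 \qquad \text{and} \qquad \mu(S \setminus B(c, 9r)) \le \mu(S)/100.\]
\end{theorem}

\begin{proof}
Give weight $1$ to the edges of length at most $2r$ and weight $0$ to the others. Let $M$, $M'$ and $\psi$ be as in Theorem~\ref{lowrank}. Define $\phi(u) = \sqrt{\alpha/2}\, \psi(u)$ if $\|\psi(u)\|^2 \le 2/\alpha$, and $\phi(u) = 0$ otherwise. Let
\[K(u,v) = \langle \phi(u), \phi(v) \rangle^2 \in [0,1], \qquad \Phi(v) = \phi(v)^{\otimes 4}.\]
With $m = \lceil \eta^{-4} \rceil$, choose $v_1, \dots, v_m \in V$ one at a time, each time minimizing $\|\sum_{i \le j} (\Phi(v_i) - \BE \Phi)\|$. This is the greedy form of Maurey's argument, as in kernel herding \cite{CWS}. A uniformly random $v_j$ would increase the squared norm by at most $1$ in expectation, so
\begin{equation} \label{moments}
\|\BE_i \Phi(v_i) - \BE_v \Phi(v)\| \le m^{-1/2} \le \eta^2.
\end{equation}
We output the sets $S_i = \{u \in V : K(u, v_i) \ge \kappa/4\}$. All of this takes $|V|\, q^{O(1)}$ time.

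Now fix $c$ as in the statement, and write $B_t = V \cap B(c, tr)$.

{\em Far points are nearly orthogonal.} Let $X = B_t$, $N = B_{t+2}$ and $Z = V \setminus B_{t+4}$. No edge of weight $1$ goes from $X$ to $V \setminus N$, or from $Z$ to $N$. So $\|\one_X M' \one_{V \setminus N}\| \le \eta$ and $\|\one_Z M' \one_N\| \le \eta$. We have
\[\one_X M' M'^* \one_Z = (\one_X M' \one_N)(\one_Z M' \one_N)^* + (\one_X M' \one_{V \setminus N})(\one_Z M' \one_{V \setminus N})^*.\]
In each product, one factor has operator norm at most $\eta$ and the other has Hilbert--Schmidt norm at most $1$. Hence $\BE_{u,v} \one_X(u) \one_Z(v) \langle \psi(u), \psi(v) \rangle^2 \le 4\eta^2$, and therefore
\begin{equation} \label{far}
\BE_{u,v} \one_{B_t}(u) \one_{V \setminus B_{t+4}}(v) K(u,v) \le \eta^2.
\end{equation}

{\em Points of the ball are correlated.} Let $A = \{u \in B_1 : \|\psi(u)\|^2 \le 2/\alpha\}$ and $a = \mu(A)$. By Markov's inequality, $a \ge \alpha/2$. Every edge inside $A$ has weight $1$, so Lemma~\ref{mixing} gives $\langle \one_A, M' \one_A \rangle \ge a^2 - 2\eta a \ge a^2/2$. By Cauchy--Schwarz,
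\[\BE_{u,v} \one_A(u) \one_A(v) \langle \psi(u), \psi(v) \rangle = \|M'^* \one_A\|^2 \ge a^3/4.\]
A second use of Cauchy--Schwarz gives
\begin{equation} \label{near}
\BE_{u,v} \one_A(u) \one_A(v) K(u,v) \ge \frac{\alpha^2}{4} \cdot \frac{(a^3/4)^2}{a^2} \ge \kappa.
\end{equation}

{\em One of the $v_i$ is good.} Define $f, g : V \to [0,1]$ by
\[f(v) = \BE_u \one_{B_1}(u) K(u,v), \qquad g(v) = \BE_u \one_{V \setminus B_9}(u) K(u,v).\]
By (\ref{near}), $\BE f^2 \ge \kappa^2$. By (\ref{far}) with $t = 1$ and $t = 5$,
\[\BE fg \le \BE \one_{V \setminus B_5} f + \BE \one_{B_5} g \le 2\eta^2.\]
Both $f(v)$ and $g(v)$ are inner products of $\phi(v)^{\otimes 2}$ with fixed tensors of norm at most $1$. So $f(v)^2$ and $f(v)g(v)$ are inner products of $\Phi(v)$ with fixed tensors of norm at most $1$. Let $\Lambda = 1600/\kappa^2$. By (\ref{moments}),
\[\BE_i\, f(v_i) \big( f(v_i) - \Lambda g(v_i) \big) \ge \kappa^2 - \eta^2 - 3\Lambda\eta^2 \ge \kappa^2/2.\]
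Hence some $i$ has $f(v_i) \ge \kappa/2$ and $g(v_i) \le 1/\Lambda$. Since $f(v_i) \le \mu(S_i) + \kappa/4$, we get $\mu(S_i) \ge \kappa/4$. Finally, $\mu(S_i \setminus B_9) \le 4 g(v_i)/\kappa \le \kappa/400 \le \mu(S_i)/100$.
\end{proof}

\section{Metric Space Algorithms: $(k \log n)^{O(1)}$ Clusters} \label{many}

In this section we use the parameters (\ref{params}) with $\alpha = 1/(4k)$, so that $q = O((k \log n)^{O(1)})$. Theorem~\ref{heavy} does not tell us which of its sets is good, and even that set may contain very distant points. The following definition handles both problems. A subset $S$ of a block is {\em $R$-certified} if $\mu(S) \ge \kappa/8$ and every $u \in S$ has at least $\frac{3}{4} \mu(S) q^2$ outgoing edges that end in $S$ and have length at most $R$.

\begin{lemma} \label{sound}
If $S$ is $R$-certified, then $\cost_1(S, F) \lesssim \cost(S, F) + |S| R^z$ for every $F$.
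\end{lemma}

\begin{proof}
Let $\sigma = \mu(S)$, and define $a \ge 0$ by $a^z = 2\cost(S,F)/|S|$. At least half of $S$ is within distance $a$ of $F$. So for some $c \in F$, the set $A = S \cap B(c,a)$ has $\mu(A) \ge \sigma/(2k)$. Our parameters give $\lambda \sqrt{2k} \le \kappa/96 \le \sigma/12$.

Let $Y = S \cap B(c, a+R)$. The certificate gives $e(A,Y) \ge \frac34 \sigma \mu(A)$. By Lemma~\ref{mixing},
\[\tfrac34 \sigma \le \mu(Y) + \lambda \sqrt{\mu(Y)/\mu(A)} \le \mu(Y) + \sigma/12.\]
Let $Z_j = S \setminus B(c, a + jR)$. We have shown $\mu(Z_1) \le \sigma/3$. For $j \ge 1$, an edge of length at most $R$ from $Z_{j+1}$ into $S$ ends in $Z_j$. Hence
\[\tfrac34 \sigma \mu(Z_{j+1}) \le e(Z_{j+1}, Z_j) \le \tfrac13 \sigma \mu(Z_{j+1}) + \tfrac{1}{12} \sigma \sqrt{\mu(Z_{j+1}) \mu(Z_j)},\]
which gives $\mu(Z_{j+1}) \le \mu(Z_j)/25$. Therefore
\[\sum_{u \in S} \rho(u,c)^z \le |S| (a+R)^z + \sum_{j \ge 1} |Z_j| (a + (j+1)R)^z \lesssim |S| (a^z + R^z). \qedhere\]
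\end{proof}

\begin{lemma} \label{complete}
Given a block $V$ and $r > 0$, in $|V|\, q^{O(1)}$ time we can either output an $18r$-certified set or report failure. We do not fail if some ball of radius $r$ contains at least $|V|/(4k)$ points of $V$.
\end{lemma}

\begin{proof}
Consider each set $S$ from Theorem~\ref{heavy} with $\sigma = \mu(S) \ge \kappa/4$. Keeping $\sigma$ fixed, repeatedly delete any point that has fewer than $\frac34 \sigma q^2$ outgoing edges of length at most $18r$ into the current set. With a queue, this takes $O(|V| q^2)$ time. If what remains has measure at least $\kappa/8$, it is $18r$-certified and we output it.

Suppose a ball $B(c,r)$ as in the statement exists. Let $S$ be the set that Theorem~\ref{heavy} provides for it, and let $X = S \cap B(c,9r)$. Then $\mu(X) \ge 0.99\sigma$, and all edges inside $X$ have length at most $18r$. Suppose that at least $\sigma|V|/10$ points of $X$ are deleted, and let $Y$ consist of the first $\lceil \sigma|V|/10 \rceil$ of them. Since $|V| \ge q^2 \ge 100/\sigma$, we have $0.1\sigma \le \mu(Y) \le 0.11\sigma$. All of $X \setminus Y$ was present whenever a point of $Y$ was deleted, so $e(Y, X \setminus Y) < \frac34 \sigma \mu(Y)$. However, $\lambda \le \sigma/100$, and Lemma~\ref{mixing} gives
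\[e(Y, X \setminus Y) \ge \mu(Y) \big( 0.88\sigma - \sqrt{10}\, \lambda \big) > \tfrac34 \sigma \mu(Y).\]
This is a contradiction. So a set of measure at least $0.89\sigma \ge \kappa/8$ remains.
\end{proof}

We next fix the radii to try. The farthest-point algorithm of Gonzalez \cite{Gon} takes $O(nk)$ time and returns $F_0 \subseteq P$ with $|F_0| \le k$. Let $\Delta = \max_{u \in P} \rho(u, F_0)$. If $\Delta = 0$, we group identical points together and are done, so assume from now on that $\Delta > 0$. Then $F_0$ and a point farthest from it are $k+1$ points at pairwise distances at least $\Delta$. Two of them have the same nearest center in $F$, so for every $F$,
\begin{equation} \label{gonzalez}
n (\Delta/n)^z \le \Delta^z \le 4 \cost(P, F).
\end{equation}
Let $r_j = 2^j \Delta/n$. Call a nonempty multiset $U$ of input points {\em $r$-scattered} if for every $F$, at least half of $U$ is at distance more than $r$ from $F$. Because of $F_0$, this is impossible for $r \ge \Delta$.

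\begin{lemma} \label{peel}
Suppose a process removes points from a multiset $U$ of input points in phases $j = 0, 1, \dots$, and that it moves on from phase $j$ only when the remaining points are $r_j$-scattered. Then it has $O(\log n)$ phases. If $j(u)$ is the phase in which $u$ is removed, then for every $F$,
\[\sum_{u \text{ removed}} r_{j(u)}^z \le 16 \cost(U, F) + |U| (\Delta/n)^z.\]
\end{lemma}

\begin{proof}
The process cannot move on once $r_j \ge \Delta$. Phase $0$ contributes at most $|U| (\Delta/n)^z$. Phase $j+1$ removes at most $2\, |\{u \in U : \rho(u,F) > r_j\}|$ points. So the later phases contribute at most
\[2^{z+1} \sum_{u \in U} \ \sum_{j :\, r_j < \rho(u,F)} r_j^z \le 2^{z+2} \cost(U,F). \qedhere\]
\end{proof}

\begin{theorem} \label{bicriteria}
There is an absolute integer constant $b \ge 1$ with the following property. Given $\Delta$ and a nonempty multiset $U$ of at most $n$ input points, in $O(|U| (k \log n)^b)$ time we can deterministically partition $U$ into $O((k \log n)^b)$ sets $S_i$ such that for every $F$,
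\[\sum_i \cost_1(S_i, F) \lesssim \cost(U, F) + |U| (\Delta/n)^z.\]
\end{theorem}

\begin{proof}
Let $U'$ denote the points not yet removed. As soon as $|U'| < q^2$, we stop and make each remaining point a set of its own. In phase $j$ we repeat the following step. Let $N$ be the largest power of $q^2$ that is at most $|U'|$. Cover $U'$ by $\lceil |U'|/N \rceil \le 2|U'|/N$ blocks of size $N$, which may overlap, and run Lemma~\ref{complete} on each with $r = r_j$. If any call succeeds, remove one certified set from $U'$ and make it a set of the partition. Otherwise, move on to phase $j+1$.

If $U'$ is not $r_j$-scattered, then some ball of radius $r_j$ contains at least $|U'|/(2k)$ of its points. This ball contains at least $N/(4k)$ points of some block, so the step succeeds. Thus Lemma~\ref{peel} applies, and with Lemma~\ref{sound} it bounds the cost of the certified sets. For a single point, $\cost_1$ and $\cost$ agree.

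A successful step removes at least $\kappa N/8 \ge \kappa |U'|/(8q^2)$ points. So there are $O(q^2 \kappa^{-1} \log n)$ steps, each taking $|U|\, q^{O(1)}$ time.
\end{proof}

\section{Metric Space Upper Bounds} \label{upper}

To afford Theorem~\ref{bicriteria}, we first shrink the input. The next lemma uses a merge tree. Errors do not accumulate along the tree, because the points passed up from the children serve only to decide which distances to query.

\begin{lemma} \label{pack}
Let $s$ be a power of $2$ with $2 \le s \le \sqrt{k}$, let $r > 0$, and let $U$ be a multiset of at least $8ks$ input points. In $O(|U| k \log s)$ time we can remove disjoint groups from $U$ so that the following hold. Each group has exactly $s$ points, all within distance $4r$ of an input point called its representative. Any $k$ balls of radius $r$ together contain at most $|U|/4$ of the remaining points.
\end{lemma}

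\begin{proof}
Split $U$ into at most $|U|/(4ks)$ pieces of size at most $8ks$. It suffices to process each piece in $O(k^2 s \log s)$ time so that every ball of radius $r$ contains fewer than $s$ of its remaining points.

Split the piece by a binary tree of height $\log s$, in which a node $X$ at height $j$ is a set of at most $8k \cdot 2^j$ points. Working upward, we compute for each node a set $\Pi_X$ of at most $8k$ input points such that
\[\text{if $B(c,r)$ contains at least $2^j$ remaining points of $X$, then $\rho(c, \Pi_X) \le 3r$.} \tag{$*$}\]
Later removals preserve $(*)$. At a leaf we take $\Pi_X = X$.

At a node $X$ of height $j \ge 1$, let $\Pi$ be the union of the sets of its two children. For $p \in \Pi$, let $N_p$ be the set of remaining points of $X$ within distance $4r$ of $p$. For each $p$ in turn, while $|N_p| \ge s$, remove $s$ points of $N_p$ as a group with representative $p$. Afterwards $|N_p| < s$ for all $p \in \Pi$.

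Let $A$ be the set of points of $X$ that now remain in some ball $B(c,r)$, and suppose $|A| \ge 2^j$. One child contains at least $2^{j-1}$ of them. By $(*)$ for that child, $A \subseteq N_p$ for some $p \in \Pi$. In particular $|A| < s$. At the root we have $2^j = s$, so no such $A$ exists there, as required.

To build $\Pi_X$, start with all points unmarked and go through the pairs $(p,u)$ with $p \in \Pi$ and $u \in N_p$. If at least $2^j$ unmarked points of $N_p$ are within distance $2r$ of $u$, mark $2^j$ of them and add $u$ to $\Pi_X$. Then $|\Pi_X| \le |X|/2^j \le 8k$. To check $(*)$, take $A \subseteq N_p$ as above and any $u \in A$. When the pair $(p,u)$ is examined, either $u$ is added to $\Pi_X$, or some point of $A$ is already marked and so is within distance $2r$ of $\Pi_X$. In both cases $\rho(c, \Pi_X) \le 3r$.

The node takes $O(k|X| + ks^2) = O(k^2 2^j)$ time, since $s^2 \le k$. There are $s/2^j$ nodes at height $j$, which gives the time bound.
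\end{proof}

\begin{lemma} \label{shrink}
Let $s \le \sqrt{k}$ be a power of $2$, and let $U$ be a multiset of input points. In $O(|U| k \log^2 n)$ time we can partition $U$ into fewer than $8ks$ leftover points and groups of exactly $s$ points, each group with an input point as its representative, such that for every $F$,
\[\sum_{u \text{ in a group}} \rho(u, \mathrm{rep}(u))^z \lesssim \cost(U,F) + |U| (\Delta/n)^z.\]
\end{lemma}

\begin{proof}
If $s = 1$, each point represents itself. Otherwise, in phase $j$ apply Lemma~\ref{pack} with $r = r_j$ to the remaining points, and repeat until a call removes at most half of them. Stop as soon as fewer than $8ks$ points remain. If the last call of a phase starts with $N$ points, then at least $N/2$ points remain, and at most $N/4$ of them are within distance $r_j$ of any given $F$. So they are $r_j$-scattered, and Lemma~\ref{peel} bounds the cost. The sizes decrease geometrically within a phase, so each phase takes $O(|U| k \log s)$ time.
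\end{proof}

We also need the quadratic algorithm of Mettu and Plaxton. The case $z = 2$ is their extension to distances that satisfy a relaxed triangle inequality; see also \cite{DS}.

\begin{theorem}[\cite{MP03}] \label{MP}
Let $z \in \{1,2\}$. Consider an $m$-point metric space with positive integer weights, in which the aspect ratio and the total weight are $n^{O(1)}$ and $m \le n$. There is a deterministic $O(m^2 \log^{O(1)} n)$-time algorithm that selects at most $k$ of the points as centers, so that the weighted sum of the $z$th powers of the distances to the nearest center is within an absolute constant factor of the minimum over all such selections.
\end{theorem}

\begin{theorem} \label{main}
Let $z \in \{1,2\}$. There is a deterministic algorithm that, given $k$ and a multiset $P$ of $n$ points in any metric space, runs in $O(nk \log^{O(1)} n)$ time and outputs a partition of $P$ into at most $k$ sets $S_i$ such that
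\[\sum_i \cost_1(S_i, F) \lesssim \cost(P, F)\]
for every set $F$ of at most $k$ points of the space.
\end{theorem}

\begin{proof}
We may assume $k < n$ and $\Delta > 0$. Fix $F$ for the analysis and write $\Gamma = \cost(P,F)$.

{\em Shrinking.} Let $s$ be the largest power of $2$ that is at most $\sqrt{\min(k, n/k)}$, and let $t = 2b$, with $b$ from Theorem~\ref{bicriteria}. Put $U_0 = P$. For $0 \le i < t$, apply Lemma~\ref{shrink} to $U_i$, set its leftover points aside, and let $U_{i+1}$ be the multiset of representatives, one per group. Each element of $U_i$ stands for exactly $s^i$ points of $P$, and we call this number its weight. In particular $|U_i| \le n/s^i$. The number $L$ of points set aside is less than $8kst$, so $L = O(\min(k^{3/2}, \sqrt{nk}))$.

For $a \in P$, let $\pi_i(a)$ be the element that stands for $a$ after $i$ rounds; it stops changing once it is set aside. Lemma~\ref{shrink}, multiplied by $s^i$, and (\ref{gonzalez}) give
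\[\sum_{a \in P} \rho(\pi_i(a), \pi_{i+1}(a))^z \lesssim \sum_{a \in P} \rho(\pi_i(a), F)^z + \Gamma \lesssim \sum_{a \in P} \rho(a, \pi_i(a))^z + \Gamma.\]
Since $t$ is an absolute constant, induction shows that $\pi = \pi_t$ satisfies
\begin{equation} \label{moved}
\sum_{a \in P} \rho(a, \pi(a))^z \lesssim \Gamma, \qquad \text{and hence} \qquad \sum_{a \in P} \rho(\pi(a), F)^z \lesssim \Gamma.
\end{equation}

{\em Forming items.} We partition the surviving elements into sets that we call {\em items}. Each element that was set aside is an item by itself. Let $N = |U_t|$. If $n \le k^2$, then $N \le n/s \le 2\sqrt{nk}$, and each element of $U_t$ also becomes an item by itself. If $n > k^2$, then $s > \sqrt{k}/2$, so $N = O(n/k^b)$. In this case we partition $U_t$ into $m'$ items by Theorem~\ref{bicriteria}, which takes $O(n \log^b n)$ time.

Let $m$ be the number of items and $Z = N + L$ the number of elements in them. We claim that
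\begin{equation} \label{size}
m^2 \le mZ = O(nk \log^b n).
\end{equation}
If $n \le k^2$, then $m = Z = O(\sqrt{nk})$. If $n > k^2$, then $m' \le N$ gives $mZ \le m'N + 2LN + L^2$. These three terms are $O(n \log^b n)$, $O(k^{3/2} \cdot n/k)$ and $O(nk)$.

{\em A metric on items.} For step functions $h, h' : [0,1) \to \CM$, let
\[D(h,h') = \Big( \int_0^1 \rho(h(\theta), h'(\theta))^z \, d\theta \Big)^{1/z}.\]
By Minkowski's inequality, $D$ satisfies the triangle inequality. We regard a point of $\CM$ as a constant function. We regard an item $I$ as the function that takes its elements as values, in a fixed order, on $|I|$ intervals of equal length. Then $D(I,J)$ can be computed in $O(|I| + |J|)$ time, and all these distances in $O(mZ)$ time. Let $w_I$ be the total weight of $I$. All elements of $I$ have the same weight, so for every $c \in \CM$,
\begin{equation} \label{identity}
w_I D(I,c)^z = \sum_{a \in P :\, \pi(a) \in I} \rho(\pi(a), c)^z.
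\end{equation}
Theorem~\ref{bicriteria}, multiplied by $s^t$, together with (\ref{gonzalez}) and (\ref{moved}), now gives
\begin{equation} \label{items}
\sum_I w_I D(I,F)^z \lesssim \Gamma, \qquad \text{where } D(I,F) = \min_{c \in F} D(I,c).
\end{equation}

{\em Merging.} To bound the aspect ratio, define $D'(I,J) = \min(D(I,J) + \Delta/n, H)$ for $I \ne J$, with $H$ chosen below. This is a metric on the items. Run Theorem~\ref{MP} on it with the weights $w_I$, and let $\tau(I)$ be the selected item nearest to $I$. Our clusters are the sets
\[S_J = \{a \in P : \text{the item $I$ containing $\pi(a)$ has } \tau(I) = J\}.\]

If we replace each $c \in F$ by the item nearest to it under $D$, then every item $I$ is within distance $2D(I,F)$ of one of these at most $k$ items. By (\ref{items}) and (\ref{gonzalez}), it follows that
\[\sum_I w_I D'(I, \tau(I))^z \le C_1 \Gamma\]
for an absolute constant $C_1 \ge 1$ that does not depend on $H$. This holds for every $F$. For $F = F_0$, the right side is at most $C_1 n \Delta^z$. So if we take $H = 2C_1 n\Delta$, then $D'(I, \tau(I)) < H$, and hence $D(I, \tau(I)) \le D'(I, \tau(I))$, for every $I$. The aspect ratio of $D'$ is $O(n^2)$.

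For a selected item $J$, let $c_J \in F$ minimize $D(J, c_J)$. If $\tau(I) = J$, then
\[D(I, c_J) \le D(I,J) + D(J,F) \le 2D(I,J) + D(I,F).\]
Therefore $\sum_I w_I D(I, c_{\tau(I)})^z \lesssim \Gamma$. By (\ref{identity}) and (\ref{moved}), we conclude that $\sum_J \sum_{a \in S_J} \rho(a, c_J)^z \lesssim \Gamma$.

The shrinking takes $O(nk \log^2 n)$ time, and by (\ref{size}) the remaining steps take $O(nk \log^{O(1)} n)$ time.
\end{proof}

\section{Normed Vector Space Algorithms}

In a normed space, the centroid of a cluster is a good center for it. This folklore fact is the only use we make of the geometry.

\begin{theorem} \label{normed}
Consider any normed vector space in which norms, sums and scalar multiples can be computed in $O(d)$ time. For both $k$-median and $k$-means, there is a deterministic $O(nkd \log^{O(1)} n)$-time algorithm that outputs at most $k$ centers whose cost is within an absolute constant factor of optimal. The centers can also be required to be input points.
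\end{theorem}

\begin{proof}
Compute the partition of Theorem~\ref{main}, and output the centroid $\bar c$ of each nonempty cluster $S$. For any point $c$, convexity gives $\|\bar c - c\|^z \le \BE_{u \in S} \|u - c\|^z$. Hence
\[\sum_{u \in S} \|u - \bar c\|^z \le 2^{z-1} \sum_{u \in S} \big( \|u - c\|^z + \|c - \bar c\|^z \big) \le 2^z \sum_{u \in S} \|u - c\|^z.\]
So the centroids cost at most $2^z \sum_i \cost_1(S_i, F) \lesssim \cost(P,F)$ for every $F$. Replacing $\bar c$ by the nearest point of $S$ at most doubles each distance $\|u - \bar c\|$. The work beyond Theorem~\ref{main} takes $O(nd)$ time.
\end{proof}

\section{Metric Space Lower Bounds}

The $\Omega(nk)$ lower bound for finding centers is due to Mettu and Plaxton \cite{MP04}. For completeness, we check by a standard adversary argument that it also holds for finding a partition. Thus the running time in Theorem~\ref{main} is optimal up to logarithmic factors.

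\begin{theorem} \label{lower}
For $3 \le k \le n/2$, any deterministic algorithm that outputs a partition into at most $k$ clusters with a finite approximation ratio makes at least $(n-k)(k-2)/2$ queries in the worst case.
\end{theorem}

\begin{proof}
Each point will receive one of $k$ colors. Two points are at distance $0$ if they have the same color, and at distance $1$ otherwise. The first $k$ points receive distinct colors at the start, and the others start uncolored. The adversary answers a query truthfully if both points are colored, and answers $1$ otherwise. Once an uncolored point has taken part in $k-2$ queries, it receives a color different from those of all colored points it has been compared with. This keeps the answers consistent.

If fewer than $(n-k)(k-2)/2$ queries are made, some point is still uncolored at the end. Color all other points by the same rule. The last point then has at least two available colors. In both resulting instances the color classes form the only partition of cost $0$, and these two partitions differ. So the algorithm fails on one of them.
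\end{proof}

\appendix

\section{Omitted Proofs} \label{A}

\begin{proof}[Proof of Lemma~\ref{mixing}]
For $x, y \in L^2(V_t)$, write $G_t(x,y) = \BE_{e : u \to v} x(u) y(v)$. Let $x, y \in L^2(V_{t+1})$, and define $\bar x(u) = \BE_{o \in \Sigma} x(u,o)$ and $\bar y(v) = \BE_{p \in \Sigma} y(v,p)$. For an edge $e$ of $G_t$ from $u$ to $v$, let $\tilde x(e) = \BE_{o \in L_e} x(u,o)$ and $\tilde y(e) = \BE_{p \in L'_e} y(v,p)$. Then $G_{t+1}(x,y) = \BE_e \tilde x(e) \tilde y(e)$. By (\ref{lines}),
\[\BE_{e : u \to v} (\tilde x(e) - \bar x(u))^2 \le \|x\|^2/q, \qquad \BE_{e : u \to v} (\tilde y(e) - \bar y(v))^2 \le \|y\|^2/q.\]
Averaging does not increase norms, so Cauchy--Schwarz gives $|G_{t+1}(x,y) - G_t(\bar x, \bar y)| \le 2\|x\| \|y\|/\sqrt{q}$. Iterating down to $G_0$ shows that $|G_\ell(x,y) - (\BE x)(\BE y)| \le \lambda \|x\| \|y\|$. Take $x = \one_X$ and $y = \one_Y$.
\end{proof}

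Lemma~\ref{contract} used the following classical fact, which lets us avoid computing exact eigenvectors.

\begin{lemma} \label{jacobi}
Given a symmetric $m \times m$ matrix $Q$ with $\|Q\|_{\HS} \le 1$ and $0 < \delta \le 1/2$, in $m^{O(1)} \log(1/\delta)$ time we can compute an orthonormal basis and a matrix $\tilde Q$, diagonal in that basis, with $\|Q - \tilde Q\|_{\HS} \le \delta$.
\end{lemma}

\begin{proof}
Find an off-diagonal entry of largest absolute value, and rotate the two corresponding basis vectors so that this entry becomes $0$. The rotation is computed by arithmetic and square roots. It lowers the sum of the squares of the off-diagonal entries by twice the square of that entry, so it multiplies this sum by at most $1 - 2/m^2$. After $O(m^2 \log(1/\delta))$ rotations the sum is at most $\delta^2$. Let $\tilde Q$ be the diagonal part of $Q$ in the final basis.
\end{proof}

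\end{document}
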